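# Saltatory drift in a randomly driven two-wave potential at finite friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped particle in the sum of two saw-tooth potentials, one of which performs a Brownian translation, drifts in a fixed direction. The available expressions for its velocity are heuristic, assume instant relaxation, and diverge as the teeth become symmetric. We derive the velocity from the equation of motion itself. We prove that it exists and is strictly negative for every friction and every bias, and we obtain an explicit formula with an error bound that remains small in the region where instant relaxation fails. The divergence is replaced by a maximum. For friction $\eta$, noise strength $D$ and amplitude $\Pi_0\gg\eta D$, the largest speed is proportional to $(\Pi_0D^2/\eta)^{1/3}$ and is reached at an asymmetry proportional to $(\eta D/\Pi_0)^{1/3}$. Both constants are determined. At the symmetric point the velocity vanishes with an essential singularity, whose exponent we find. In the limit of instant relaxation, the formula corrects the earlier dependence on the bias and shows that the predicted cusp is absent.

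## 1. Introduction

An asymmetric periodic structure can turn unbiased nonequilibrium fluctuations into directed motion. This ratchet effect has been studied in many settings, from motor proteins to optical traps [1, 2]. The current is often computed in an adiabatic approximation, in which the particle adjusts at once to the driving. Such an approximation may fail at precisely the parameters for which the current is largest.

Porto, Urbakh and Klafter [3] proposed a simple rectifier made of two saw-tooth waves, one translated with respect to the other. They located the translations at which a potential minimum disappears, and observed that the particle never gives back a period it has gained.

Oshanin, Klafter and Urbakh [4, 5] took the translation to be a Brownian motion and compared the resulting mechanism to a watch escapement. Assuming instantaneous jumps between minima, they estimated the unbiased velocity as $-2D/(1-2\xi)$, where $\xi$ is the position of the top of a tooth. They also gave estimates for a biased force, and predicted a cusp in the dependence on $\xi$ when the bias is negative. The unbiased estimate diverges as $\xi\to1/2$, although a symmetric potential produces no drift. Ref. [5] reports that in simulations with inertia or additional noise the curve becomes bell-shaped. We know of no derivation of its height, position or form.

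Here we keep the finite time that the particle needs to slide down a tooth. We show that the displacement is controlled by those crossings of a family of windows by the translation that are sufficiently far apart in time, and we compute the rate of such crossings exactly. This gives the velocity with an error bound (Theorem 1) and the optimal asymmetry (Theorem 2). A separate argument gives the behaviour at the symmetric point (Theorem 3).

Two ingredients have close precedents. Without a time constraint, the crossing rate is a classical gambler's-ruin quantity, related to the truncated variation of Brownian motion [6]. With the constraint, the overshoots obey a recursion of the form $W'=\max(0,X-W)$, known from alternating-service queues, where it was solved by iteration [7].

## 2. The Model

Let $\Pi_\xi$ have period one, rise linearly from $-\Pi_0$ at $0$ to $\Pi_0$ at $\xi$, and fall linearly to $-\Pi_0$ at $1$. The potential is
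$$V(x,\gamma)=\Pi_\xi(x)+\Pi_\zeta(x-\gamma),\qquad 0<\xi,\zeta\le\tfrac12,\qquad a:=1-\xi-\zeta>0 .$$
We call $a$ the asymmetry.

Two shape parameters are needed to cover the earlier work. Refs. [4, 5] define the potential with identical waves, $\zeta=\xi$. Their jump rules, however, use the instability points that Ref. [3] obtained for a symmetric moving wave, $\zeta=1/2$. Our results include both cases.

The overdamped equation of motion is
$$\eta\dot x_t=-\partial_xV(x_t,\gamma_t),\qquad \gamma_t=f_0t+\sqrt{2D}\,B_t,\qquad x_0=0, \tag{1}$$
where $B$ is a standard Brownian motion and $f_0$ is the bias. At a corner of a wave, its slope may take any value between the two one-sided slopes. Solutions are absolutely continuous and satisfy (1) at almost all times. We write $y_t=x_t-\gamma_t$.

For integer $n$, we call $(n,n+\xi)$ a *steep* side of the fixed wave and $(n-1+\xi,n)$ a *gentle* side. The same terms apply to $y$, with $\zeta$ in place of $\xi$. Put
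$$w=\frac{8\Pi_0a}{\eta},\qquad \epsilon=\frac{\eta D}{8\Pi_0},\qquad \delta=\frac Dw=\frac\epsilon a .$$
Adding the slopes gives the following velocities.

| $x$ | $y$ | $\dot x$ |
|---|---|---|
| gentle | gentle | $u=(2\Pi_0/\eta)\,[(1-\xi)^{-1}+(1-\zeta)^{-1}]$ |
| steep | gentle | $-w_1=-w/[4\xi(1-\zeta)]$ |
| gentle | steep | $-w_2=-w/[4\zeta(1-\xi)]$ |
| steep | steep | $-(u+w_1+w_2)$ |

Each of $u,w_1,w_2$ is at least $w/2$. For small $a$, sliding down a tooth takes a time close to $1/(2w)$, which diverges as $a\to0$.

## 3. Particle Dynamics in the Overdamped Limit

On a steep side the particle always moves to the left. Hence
$$x_s<n+\xi\quad\Longrightarrow\quad x_t\le\max\{n,\;x_s-w_1(t-s)\}\quad\text{for } t\ge s. \tag{2}$$
In particular, the ceiling $\lceil x_t\rceil$ never increases.

**Proposition 1.** *Equation (1) has almost surely a unique solution, and $x_t/t$ converges almost surely and in mean to a constant $\mathcal V$. With $t_1=\xi/w_1$ and $t_2=(1-\xi)/w_2$,*
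$$-\mathcal V\ \ge\ \frac{1}{t_0+t_1+t_2}\exp\Big\{-t_2\Big[\frac{\pi^2D}{\zeta^2}+\frac{(f_0+w_2)^2}{4D}\Big]\Big\}>0. \tag{3}$$
*Here $t_0$ is finite, and stays bounded as $a\to0$ at fixed $\eta,\Pi_0,D,f_0$.*

*Proof.* The set of allowed velocities is a bounded closed interval, upper semicontinuous in $(x,\gamma)$. Solutions therefore exist for every continuous $\gamma$, form a compact set on bounded time intervals, and depend upper semicontinuously on the data [8]. The maximum and minimum of two solutions are solutions. So there are a greatest and a least solution, both adapted to $\gamma$. We show that they coincide by the standard device of combining this ordering with uniqueness in law.

First let $y$ be a given Brownian motion, and consider $\eta\dot x=-\Pi_\xi'(x)-\Pi_\zeta'(y_t)$. Since $\Pi_\xi$ is convex between consecutive tops, the solution is unique up to the stopping time $S$ at which it first reaches a top. It arrives from the right, so $y_S$ lies in the closure of a steep side. Every continuation satisfies
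$$x_t-x_S\le\int_S^t\big(u\,\mathbf 1_{\{y\text{ gentle}\}}-w_2\,\mathbf 1_{\{y\text{ steep}\}}\big)\,dt' .$$
The right side takes negative values arbitrarily soon after $S$. This is clear if $y_S$ is interior to the steep side. If $y_S$ is a corner, it follows from Brownian scaling and Blumenthal's zero–one law. By (2), every continuation enters the steep side at once, and there its velocity is determined by $y$. Repeating the argument shows that $x$ is almost surely a fixed non-anticipating function of $y$.

Now take either extreme solution of (1). The corresponding $y$ is a Brownian motion with bounded drift $\dot x-f_0$. By Girsanov's theorem it is driftless, on any bounded time interval, under an equivalent measure. The density relating the two measures is a functional of $y$ and $\dot x$, hence of $y$ alone. The two extreme solutions thus have the same law. Being ordered, they coincide.

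Let $M_{s,t}$ be the largest displacement during $[s,t]$, over all starting points and all solutions. It is subadditive and depends only on $\gamma$ modulo one. Ordering and periodicity give $x_t\le M_{0,t}\le x_t+1$. Cut $\gamma$ at the successive times at which it has moved by $\pm1$. The pieces are independent and identically distributed modulo one, and $\dot x$ is bounded. Kingman's subadditive ergodic theorem [9] gives the limit $\mathcal V$.

For (3), wait until $y\in\zeta/2+\mathbb Z$. In each unit of time $y$ moves by more than one with a probability bounded below in terms of $D$ and the bound on its drift. This gives a bound $t_0$ on the mean wait. Next require
$$|\gamma_{t+h}-\gamma_t+w_2h|<\zeta/2\qquad\text{for all } h\le t_2,$$
where $t$ is the end of the wait. A particle that has not yet passed the next top then moves at velocity $-w_2$, with $y$ steep, until it does so. In all cases $\lceil x\rceil$ decreases within time $t_1+t_2$.

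A driftless path stays in this strip with probability at least $e^{-\pi^2Dt_2/\zeta^2}$, by the lowest Dirichlet mode. By the Cameron–Martin formula, the symmetry of the strip and Jensen's inequality, the drift costs at most a factor $e^{-(f_0+w_2)^2t_2/4D}$. Repeating the trial proves (3). ∎

We next relate the displacement to the path of $\gamma$. A *step* is a time interval $[s,t]$ in which the particle crosses a gentle side of the fixed wave: $x_s=n$, $x_t=n-1+\xi$, and $x$ lies strictly between these values at intermediate times. The number of steps in $[0,T]$ differs by at most one from
$$\Delta_T=\lceil x_0\rceil-\lceil x_T\rceil .$$

At both ends of a step $y$ lies in the closure of a steep side, since otherwise the particle would be moving to the right. Say $y_s\in[j,j+\zeta]$ and $y_t\in[j',j'+\zeta]$. If $j'\ge j$, then with $K=n-j-1$,
$$\gamma_s\ge K+1-\zeta,\qquad \gamma_t\le K+\xi . \tag{4}$$
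Thus $\gamma$ crosses the *window* $[K+\xi,K+1-\zeta]$, of width $a$, downwards. If $j'<j$, then $y$ crosses a whole gentle side leftwards while $\dot x=u$. On the corresponding subinterval $[s',t']$,
$$\gamma_{t'}-\gamma_{s'}=1-\zeta+u(t'-s'). \tag{5}$$

Two bounds follow:
$$|\mathcal V|\le w/\zeta,\qquad\text{and}\qquad |\mathcal V|\le 8D/a^2\quad\text{if }f_0=0. \tag{6}$$
The first holds because a step lasts at least $t_2\ge\zeta/w$. For the second, $\gamma$ oscillates by at least $a$ in every step. Each step therefore contains one of the successive times at which $\gamma$ has moved by $a/2$, and these occur at rate $8D/a^2$.

For a sharper count, consider windows with the same centres and width $\alpha\in(0,1)$. For one such window, take the largest $m$ for which there are times $s_1<s_1'<\dots<s_m<s_m'$ in $[0,T]$ such that:

- $\gamma_{s_i}$ is at or above the upper edge;
- $\gamma_{s_i'}$ is at or below the lower edge;
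- consecutive times differ by at least $\theta$.

Let $N_T(\alpha,\theta)$ be the sum of these numbers over all windows.

**Lemma 1.** *Let $0<\rho\le r\le\min(\xi,\zeta)/4$. Suppose that for $0\le s\le t\le T$,*
$$|\gamma_t-\gamma_s|<\rho+\tfrac12w(t-s),\qquad\text{and}\qquad |\gamma_t-\gamma_s|\le r\ \text{ if } t-s\le 2/w. \tag{7}$$
*Then, for any initial position,*
$$N_T(a+2\rho,\tau_+)-1\ \le\ \Delta_T\ \le\ N_T(a,\tau_-)+1,$$
*where*
$$\tau_+=\max\Big\{\frac{\xi}{w_1},\frac{\zeta+r}{w_2}\Big\},\qquad \tau_-=\min\Big\{\frac{\xi-2r}{w_1},\frac{1-\xi}{w_2}\Big\}.$$

*Proof.* Both $\tau_\pm$ are at most $2/w$.

*Upper bound.* Condition (7) excludes (5). So each step satisfies (4) for some window, and it lasts at least $\tau_-$. Suppose that a step ends at time $t$ at the point $n-1+\xi$, and that a later step assigned to the same window begins at time $s'$. We must show $s'-t\ge\tau_-$, and may assume $s'-t\le2/w$.

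By (4) and (7), $K+1-\zeta-r\le\gamma\le K+\xi+r$ throughout $[t,s']$. During this time the particle must pass through $(n-1+r,\,n-1+\xi-r)$. There $y\in(j-\xi,\,j-a)$ with $j=n-1-K$, so $y$ is gentle and the speed is exactly $w_1$. Hence $s'-t\ge(\xi-2r)/w_1$.

*Lower bound.* We first show that
$$y_s\le j+\zeta-\rho\quad\Longrightarrow\quad y_t<j+\rho\quad\text{for } s+\tau_+\le t\le T. \tag{8}$$
While $y\in(j,j+\zeta)$ we have $\dot x\le-w_2$. By (7), $y$ then rises by less than $\rho$, and it falls by at least $\zeta$ in time $(\zeta+r)/w_2$. So $y\le j$ at some time in $[s,s+\tau_+]$, and afterwards it stays below $j+\rho$.

Let $(s,t)$ be a pair of times counted in $N_T(a+2\rho,\tau_+)$ for window $K$. Put $n=\lceil x_s\rceil$ and $j=n-K-1$. Then $y_s\le j+\zeta-\rho$, and (8) gives
$$x_t=y_t+\gamma_t<(j+\rho)+(K+\xi-\rho)=n-1+\xi .$$
By (2), $\lceil x\rceil$ decreases during $[s,t+\tau_+]$.

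It remains to arrange that these intervals do not overlap. For a single window this follows from the spacing. For different windows, replace each pair by a shortest admissible pair contained in it. Then $\gamma$ is below the upper edge on $(s,t-\tau_+]$ and above the lower edge on $[s+\tau_+,t)$. By (7), it stays within $2r$ of the window on $[s,t+\tau_+]\cap[0,T]$. Adjacent windows are separated by $\xi+\zeta-2\rho>4r$, so their intervals are disjoint within $[0,T]$. At most one interval extends beyond $T$. ∎

## 4. Evolution of the translation and the effective window width

The rate of spaced crossings can be computed exactly. Let $\phi$ be the standard normal density and $\bar\Phi$ its upper tail. For $z\ge0$ and real $b$, put $I_0=1$ and
$$I_n(z,b)=\int_{(0,\infty)^n}\prod_{i=1}^n\phi\big(z+v_{i-1}+v_i+(-1)^ib\big)\,dv_1\cdots dv_n,\qquad v_0=0 .$$
Let $P_\pm$ and $Q_\pm$ be the sums of $I_n(z,\pm b)$ over even and odd $n$ respectively, and let $A_\pm=P_\pm-Q_\pm$. Define
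$$G(z,b)=e^{bz}A_-P_-+e^{-bz}A_+Q_+,\qquad \ell(z,b)=\frac1{2b}\ln\frac{G(z,b)}{G(z,-b)}, \tag{9}$$
with the limit understood at $b=0$.

The series converge geometrically, because two consecutive integrations contribute at most $\bar\Phi(z-b)\bar\Phi(z+b)\le1/4$. Also $I_{n+1}<I_n$, so $A_\pm>0$ and $G>0$.

**Proposition 2.** *Start $\gamma$ uniformly on $[0,1)$, and put $\sigma=\sqrt{2D\theta}$. Let $\omega$ be the mean oscillation of $\gamma$ over a time $2\theta$. Then $|\mathbb EN_T(\alpha,\theta)-RT|\le2+\omega$ for all $T$, where*
$$R=R(\alpha,\theta)=\frac{f_0}{e^{f_0L/D}-1},\qquad L=\sigma\,\ell\Big(\frac\alpha\sigma,\frac{f_0\sigma}{2D}\Big). \tag{10}$$
*For $f_0=0$ this means $R=D/L$.*

*Moreover, $\ell$ is smooth and even in $b$, and $\ell(z,b)>z$. For bounded $b$, the function $\ell-z$ and its first derivatives are $O(e^{-z^2/4})$.*

*Proof.* **(a) Existence of the rate.** Cut a time interval at $t$. For each window, the count on the whole interval differs from the sum of the counts on the two parts by at most one. There is no difference if $\gamma$ avoids the window during $[t-\theta,t+\theta]$. Indeed, a pair straddling the cut can then have one of its times moved to $t$, and admissible sequences on the two parts can be joined.

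Thus $\mathbb EN_T$ is additive in $T$ up to $2+\omega$. Fekete's lemma gives a rate $R$ with the stated error. For fixed $T$, $\mathbb EN_T$ is continuous in $f_0$, by the Cameron–Martin formula and the bound
$$N_T\le(1+T/\theta)\,\big(2+\operatorname{osc}_{[0,T]}\gamma\big). \tag{11}$$
So $R$, a locally uniform limit, is continuous in $f_0$.

**(b) One window, $f_0>0$.** Start at the upper edge. The maximal count is obtained by choosing each of $s_1,s_1',s_2,\dots$ as early as possible. Measure lengths in units of $\sigma$ from the lower edge, and put $z=\alpha/\sigma$ and $b=f_0\sigma/2D$. An increment over time $\theta$ is then normal with mean $b$ and variance one.

Let $\mu$ be the sum over $i$ of the distributions of the overshoot $\gamma_{s_i}-z$, restricted to $s_i<\infty$. Define $\nu$ likewise from $-\gamma_{s_i'}$. The total mass $|\nu|$ is the mean count over all time. Since the path always returns upwards, $|\mu|=|\nu|+1$.

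Optional stopping of the martingale $e^{-2b\gamma}$ gives
$$\mathbb E\big[e^{-2b\gamma_{s_i'}};\,s_i'<\infty\,\big|\,\mathcal F_{s_i}\big]=e^{-2b\gamma_{s_i}} .$$
Each further crossing therefore has probability at most $e^{-2bz}$, so the masses are finite. Summing over $i$ gives
$$|\hat\mu|=|\hat\nu|,\qquad\text{where}\quad \hat\mu(dv)=e^{-2b(z+v)}\mu(dv),\quad \hat\nu(dv)=e^{2bv}\nu(dv). \tag{12}$$

A positive overshoot can occur only exactly a time $\theta$ after the preceding chosen time. Let $H_\pm$ be the operators with kernels $\phi(z+v+v'\mp b)$ on the half-line, and let $\mathbf e$ be the unit mass at zero. Then
$$\mu=\mu_0\mathbf e+H_+\nu,\qquad \nu=\nu_0\mathbf e+H_-\mu, \tag{13}$$
where $\mu_0,\nu_0$ are the atoms at zero. Iteration gives
$$|\mu|=\mu_0P_-+\nu_0Q_+,\qquad |\nu|=\mu_0Q_-+\nu_0P_+ . \tag{14}$$

Since $\phi(x-b)=e^{2bx}\phi(x+b)$, the pair $(\hat\nu,\hat\mu)$ solves the same system (13), with atoms $(\nu_0,e^{-2bz}\mu_0)$. Applying (14) to this pair turns (12) into $\nu_0A_-=e^{-2bz}\mu_0A_+$. Hence
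$$(\mu_0,\nu_0)\ \propto\ (e^{bz}A_-,\,e^{-bz}A_+). \tag{15}$$
By (14), $|\mu|/|\nu|=G(z,b)/G(z,-b)=e^{2b\ell}$. Therefore $|\nu|=1/(e^{2b\ell}-1)$.

**(c) Properties of $\ell$.** A derivative of fixed order changes only boundedly many factors in each term of $I_n$. For bounded $b$ and $n\ge1$, such a derivative is therefore at most $Cn^C2^{-n}e^{-z^2/3}$. So $G=e^{bz}(1+g)$, where $1+g$ is bounded away from zero and $g$ and its derivatives are $O(e^{-z^2/4})$. Smoothness and decay follow from
$$\ell(z,b)-z=\tfrac12\int_{-1}^1\big[\partial_b\ln(1+g)\big](z,hb)\,dh .$$
Evenness is immediate from (9).

For any $z\ge0$ and real $b$, define $\mu,\nu$ by (13) with the atoms in (15). Then (12) holds by the same algebra. Writing brackets for normalised averages, we get
$$\ell(z,b)=z+\frac1{2b}\ln\frac{\langle e^{2bv}\rangle_\nu}{\langle e^{-2bv}\rangle_\mu},\qquad \ell(z,0)=z+2\langle v\rangle_\mu . \tag{16}$$
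The limit $b\to0$ is justified by the Gaussian tails, and $\mu=\nu$ at $b=0$. Both measures put mass on $v>0$, so $\ell>z$.

**(d) All windows.** Let $f_0>0$. The mean number of upper edges reached by time $T$ is $f_0T+o(T)$. A window whose upper edge is first reached from below contributes at most $|\nu|$ on average, and this contribution tends to $|\nu|$ as the remaining time grows. Windows below the starting point contribute a bounded total, since the probabilities of reaching them decay geometrically. So $R=f_0|\nu|$, which is (10).

For negative bias, compare spaced upward and downward crossings. Suppose that $\gamma$ avoids a window during $[0,\theta]$ and $[T-\theta,T]$. Add the times $0$ and $T$ to an admissible sequence, or delete its first and last times, as appropriate. This shows that the upward count minus the downward count is $1$, $0$ or $-1$, according to the net passage through that window. For the remaining windows the counts differ by at most one.

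The total difference therefore has mean $f_0T+O(1)$. Reflecting $\gamma$ gives $R|_{-f_0}=R|_{f_0}+f_0$. The right side of (10) obeys the same identity, because $\ell$ is even in $b$. Continuity gives the case $f_0=0$. ∎

We can now state the main result.

**Theorem 1.** *Fix $\xi_0>0$ and $\kappa>0$. There are constants $C$ and $\delta_0>0$ such that, whenever*
$$\xi,\zeta\in[\xi_0,\tfrac12],\qquad \delta\le\delta_0,\qquad |f_0|\,(a+\sqrt\delta)\le\kappa D,$$
*the velocity of the solution of (1) is*
$$\mathcal V=-\frac{f_0}{e^{f_0L/D}-1}\,(1+\mathcal E),\qquad L=\sqrt\delta\;\ell\Big(\frac a{\sqrt\delta},\frac{f_0\sqrt\delta}{2D}\Big), \tag{17}$$
*with*
$$|\mathcal E|\le C\,\frac{\delta\ln(1/\delta)}{a+\sqrt\delta}\le C\sqrt\delta\,\ln(1/\delta).$$

*Proof.* Choose the unit of time so that $w=1$. Then $D=\delta$ and $|f_0|\le\kappa\sqrt\delta$. Put $T=\delta^{-2}$ and $\Lambda=\ln(1/\delta)$. All constants below depend only on $\xi_0$ and $\kappa$.

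Apply the Gaussian tail bound to all pairs of points of a grid of mesh $\delta$, and the reflection principle within each cell. Outside an event of probability $O(\delta^8)$,
$$|\gamma_t-\gamma_s-f_0(t-s)|\le C\sqrt{\delta\Lambda\,(t-s+\delta)}\qquad(0\le s\le t\le T).$$
The right side is at most $(t-s)/4+C'\delta\Lambda$. So for small $\delta$, condition (7) holds with $\rho=O(\delta\Lambda)$ and $r=O(\sqrt{\delta\Lambda})$.

The exceptional event contributes $O(1)$ to $\mathbb E\Delta_T$, since $\Delta_T=O(T)$. It also contributes $O(1)$ to $\mathbb EN_T$, by Cauchy–Schwarz, since (11) gives $\|N_T\|_2=O(T^2)$.

Apply Lemma 1 on consecutive blocks of length $T$. The law of $\gamma$ modulo one at the start of a block tends to the uniform law in total variation. Averaging over the blocks and using Proposition 2, we obtain
$$R(a+2\rho,\tau_+)-C\delta^2\ \le\ -\mathcal V\ \le\ R(a,\tau_-)+C\delta^2 . \tag{18}$$

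We compare both sides with $R(a,\tfrac12)$, for which $\sigma=\sqrt\delta$. Since $\xi$ and $\zeta$ are within $a$ of $1/2$, the lengths $\sigma_\pm=\sqrt{2D\tau_\pm}$ satisfy
$$\sigma_\pm\asymp\sqrt\delta,\qquad |\sigma_\pm-\sqrt\delta|\le C\sqrt\delta\,(a+r).$$
On the range of parameters involved, Proposition 2 gives
$$L\asymp a+\sqrt\delta,\qquad |\partial_\alpha L|\le C,\qquad |\partial_\sigma L|\le Ce^{-ca^2/\delta}$$
for some $c>0$. Hence $L$ changes by at most
$$C\rho+C\sqrt\delta\,(a+r)\,e^{-ca^2/\delta}=O(\delta\Lambda).$$
Because $|f_0|L/D$ is bounded, $R\asymp\delta/L$ and $|\partial_L\ln R|\le C/L$. The change in $L$ thus produces the stated relative error. The terms $C\delta^2$ in (18) produce a smaller one. ∎

## 5. Zero external bias

Put $\ell_0(z)=\ell(z,0)$. At $f_0=0$, Theorem 1 reads
$$\mathcal V=-\frac{D}{\epsilon^{1/3}}\,\frac{z^{1/3}}{\ell_0(z)}\,(1+\mathcal E),\qquad z=\frac{a^{3/2}}{\sqrt\epsilon}. \tag{19}$$
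The function $\ell_0$ has a simpler representation, which also determines the shape of this curve.

**Lemma 2.** *With $p(z)=1/\sum_{n\ge0}I_n(z,0)$,*
$$\ell_0(z)=z+\int_z^\infty\big(1-p(z')^2\big)\,dz' . \tag{20}$$
*In particular, $\ell_0$ is increasing and strictly convex.*

*Proof.* At $b=0$ write $H=H_\pm$, and let $F(v)=\mu([0,v])/|\mu|$. By (14), $F(0)=p(z)$. Integrating (13) over $(v,\infty)$ gives
$$F+HF=1 .$$
The operator $H$ is symmetric and has norm at most $1/2$ on $L^1$ and on $L^\infty$. Its kernel depends only on $z+v+v'$, so derivatives in $z$ can be exchanged for derivatives in $v$, a familiar device for Hankel operators (see, e.g., [10]). This gives
$$(1+H)\,\partial_zF=-\partial_v(HF)=\partial_vF .$$
In particular $\partial_zF\in L^1$. Multiply by $F$, integrate, and use symmetry:
$$\int_0^\infty\partial_zF\,dv=\int_0^\infty F\,\partial_vF\,dv=\tfrac12(1-p^2).$$
By (16), $\ell_0=z+2\int_0^\infty(1-F)\,dv$, so $\ell_0'=p^2$. Since $\ell_0-z\to0$ at infinity, (20) follows. Each $I_n(z,0)$ with $n\ge1$ is strictly decreasing in $z\ge0$, so $p$ is strictly increasing. ∎

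The function $3z\ell_0'-\ell_0$ is negative at zero, has derivative $2\ell_0'+3z\ell_0''>0$, and tends to infinity. Therefore $z^{1/3}/\ell_0(z)$ has a single maximum. Its position $z_*$ and height $c_*$ are given by
$$\ell_0(z_*)=3z_*\,p(z_*)^2,\qquad c_*=z_*^{1/3}/\ell_0(z_*).$$
For orientation, the first few terms of the series give $z_*\approx0.5$ and $c_*\approx0.95$. These rounded values are not used below.

**Theorem 2.** *Let $f_0=0$. As $\epsilon\to0$,*
$$\sup_{\xi,\zeta}|\mathcal V|\ \sim\ c_*D\epsilon^{-1/3}=2c_*\Big(\frac{\Pi_0D^2}{\eta}\Big)^{1/3}.$$
*A family of shapes attains this speed asymptotically if and only if $a\sim z_*^{2/3}\epsilon^{1/3}$. The same statements hold within each of the families $\zeta=\xi$ and $\zeta=1/2$.*

*Proof.* For $a\sim z_*^{2/3}\epsilon^{1/3}$ we have $\delta\to0$, and (19) gives the stated speed.

Conversely, suppose $|\mathcal V|\ge\frac12c_*D\epsilon^{-1/3}$. The second bound in (6) gives $a=O(\epsilon^{1/6})$, so $\xi,\zeta\ge1/4$ for small $\epsilon$. The first bound then gives $\delta=D/w=O(\epsilon^{1/3})$. Hence (19) holds with $\mathcal E\to0$ uniformly over all such shapes. The conclusion follows because $z^{1/3}/\ell_0(z)$ has a unique maximum and vanishes at zero and at infinity. ∎

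Three comments complete the picture.

**(i)** For $a\gg\epsilon^{1/3}$, equation (19) reduces to $\mathcal V\sim-D/a$. For a symmetric moving wave this is $-2D/(1-2\xi)$, which proves the estimate of Refs. [4, 5] and identifies its range of validity. For identical waves the correct limit is $-D/(1-2\xi)$, half as large. The reason is that the minimum at $x=0$ then survives until $\gamma=1-\xi$, whereas the jump rules of Refs. [4, 5] remove it at $\gamma=1/2$.

**(ii)** For $\epsilon\ll a\ll\epsilon^{1/3}$ we find $\mathcal V\sim-D\sqrt{a/\epsilon}\,/\ell_0(0)$. The speed now decreases as the teeth become more symmetric, because most crossings of a window are too quick for the particle to respond. Neither inertia nor additional noise is needed to produce a bell-shaped curve.

**(iii)** The limit $a\to0$ at fixed $\epsilon$ lies outside Theorem 1. There a step requires $y$ to remain on a steep side for an exceptionally long time. We state the result for arbitrary bias, since the proof is the same.

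**Theorem 3.** *For any fixed $\eta,\Pi_0,D>0$ and any fixed $f_0$,*
$$\lim_{a\to0}\,a\ln|\mathcal V|=-\epsilon\Big(2\pi^2+\frac{f_0^2}{8D^2}\Big). \tag{21}$$

*Proof.* As $a\to0$, we have $\zeta\to1/2$ and $t_1\sim t_2\sim\epsilon/(2Da)$. So (3) gives the lower bound.

For the upper bound, fix $0<\Theta<4\pi^2D+f_0^2/4D$. Choose $0<q<2\pi$ with $\Theta<Dq^2+f_0^2/4D$. Let $\psi$ be a smooth positive function of period one with
$$\psi(y)=e^{f_0y/2D}\cos\big(q(y-\tfrac14)\big)\qquad\text{on }[0,\tfrac12].$$
Put $\lambda=\Theta/w_2$. Define $\chi(x)=e^{\lambda(n-x)}$ on each interval $(n-1+\xi,n]$, and $\chi=1$ elsewhere.

While $x$ is gentle, Itô's formula shows that $\chi(x_t)\psi(y_t)$ has drift
$$\chi\,\big[D\psi''+(\dot x-f_0)\psi'-\lambda\dot x\,\psi\big].$$
If $y$ is steep, the bracket equals $-(Dq^2+f_0^2/4D-\Theta)\psi-w_2\psi'$. This is negative for small $a$, since $w_2\to0$. If $y$ is gentle, the bracket is again negative, since $\lambda u\to\infty$. When $x$ is not gentle, the drift is bounded at almost all times by a constant independent of $a$.

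At the end of each step the product jumps down by at least $(e^{\Theta t_2}-1)\min\psi$, and it has no other jumps. The product is positive. Taking expectations, dividing by $t$ and letting $t\to\infty$ gives
$$|\mathcal V|\le\frac{C}{e^{\Theta t_2}-1}.$$
Now let $a\to0$, and then let $\Theta$ increase to $4\pi^2D+f_0^2/4D$. ∎

## 6. Non-zero external bias

For a fixed shape and fixed $D$ and $f_0$, Theorem 1 gives
$$\mathcal V=-\frac{f_0}{e^{f_0a/D}-1}\,\big[1+O(\epsilon\ln(1/\epsilon))\big]. \tag{22}$$
This is the regime of instant relaxation considered in Refs. [4, 5]. When $\epsilon\ll a\lesssim\epsilon^{1/3}$, the width $a$ must be replaced by the larger effective width $L$ of (17).

### 6.1 Positive bias

By Proposition 1 the particle moves against every positive bias, at every friction. No finite bias stops it.

The diffusion-limit estimate of Refs. [4, 5] contains an inverse temperature, which must equal $1/D$ for the translation to have drift $f_0$. With $a=1/2-\xi$, that estimate is
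$$-\frac{af_0^2}{4D\sinh^2(f_0a/2D)} .$$
It agrees with the limit in (22) at $f_0=0$. It misses, however, the linear term in the expansion $-D/a+f_0/2+\dots$ of that limit. At large bias it overestimates the speed by the unbounded factor $f_0a/D$.

### 6.2 Negative bias

For $f_0<0$ the limit in (22) is
$$-|f_0|-\frac{|f_0|}{e^{|f_0|a/D}-1}.$$
The particle therefore outruns the moving wave. Its excess speed equals its speed against the opposite bias.

This expression is analytic in $a>0$, so for the Gaussian force the cusp predicted in Ref. [5] is absent. That prediction came from taking the smaller of two mean passage times, whereas both routes contribute at every bias.

## 7. Conclusion

We have derived the drift velocity in the randomly driven two-wave potential from the overdamped equation of motion. The particle responds only to window crossings separated by its sliding time, and this amounts to replacing the window width by the explicit length $L$. For small $\epsilon=\eta D/8\Pi_0$ and zero bias, the speed behaves as follows.

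| Asymmetry | Speed |
|---|---|
| $a\gg\epsilon^{1/3}$ | $D/a$ |
| $a\sim z_*^{2/3}\epsilon^{1/3}$ | $c_*D\epsilon^{-1/3}$, the global maximum |
| $\epsilon\ll a\ll\epsilon^{1/3}$ | $D\sqrt{a/\epsilon}\,/\ell_0(0)$ |
| $a\to0$ at fixed $\epsilon$ | $\exp[-(2\pi^2+o(1))\,\epsilon/a]$ |

The first three lines are limits of the single formula (17), which also covers positive and negative bias. For $a$ comparable to $\epsilon$ we have only the bounds (3) and (6). Inertia, thermal noise acting on the particle, and non-Gaussian driving have not been treated.

## References

[1] F. Jülicher, A. Ajdari and J. Prost, Rev. Mod. Phys. **69**, 1269 (1997).

[2] P. Reimann, Phys. Rep. **361**, 57 (2002).

[3] M. Porto, M. Urbakh and J. Klafter, *Molecular motor that never steps backwards*, Phys. Rev. Lett. **85**, 491 (2000); cond-mat/0006051.

[4] G. Oshanin, J. Klafter and M. Urbakh, *Molecular motor with a built-in escapement device*, Europhys. Lett. **68**, 26 (2004); cond-mat/0312488.

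[5] G. Oshanin, J. Klafter and M. Urbakh, *Saltatory drift in a randomly driven two-wave potential*, J. Phys.: Condens. Matter **17**, S3697 (2005); cond-mat/0510439.

[6] R. M. Łochowski and P. Miłoś, *On truncated variation, upward truncated variation and downward truncated variation for diffusions*, arXiv:1109.0043; R. M. Łochowski, *On a generalisation of the Banach indicatrix theorem*, arXiv:1503.01746.

[7] M. Vlasiou, *A non-increasing Lindley-type equation*, Queueing Syst. **56**, 41 (2007).

[8] A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides* (Kluwer, 1988), §§7–8.

[9] J. F. C. Kingman, *The ergodic theory of subadditive stochastic processes*, J. R. Stat. Soc. B **30**, 499 (1968).

[10] P. L. Ferrari and H. Spohn, *A determinantal formula for the GOE Tracy–Widom distribution*, J. Phys. A **38**, L557 (2005).
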